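\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ui}{^{(1)}}
\newcommand{\uii}{^{(2)}}
\newcommand{\di}{_{(1)}}
\newcommand{\dii}{_{(2)}}
\newcommand{\Rl}{{}_R\ell}
\newcommand{\Ll}{{}_L\ell}

\title{\bf Duals of Hopf algebroids:\\ a short proof by commuting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"ohm and Szlach\'anyi proved that the four duals of a Hopf algebroid with a
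non-degenerate integral are (anti-)isomorphic bialgebroids, and that they are
Hopf algebroids again. We give a short proof. The four duals act on the total
ring through just two commuting rings of operators, whose coproducts are
determined by the Leibniz rule. This yields the isomorphisms. The dual antipode
is transposition with respect to a Frobenius form, and each of its two axioms
takes one line. We recover the explicit formulas of the original theorem, the
two sided integral of the dual, and biduality.
\end{abstract}

\section{Introduction}

The dual of a finite dimensional Hopf algebra gets its antipode by
transposition. For the Hopf algebroids of G.~B\"ohm and K.~Szlach\'anyi
\cite{BSz} this recipe breaks down. There are four duals over the base rings,
and the transpose of the antipode leads from one of them to another. The duality
theorem \cite[Theorems 5.16 and 5.17]{BSz} overcomes this in the presence of a
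non-degenerate left integral $\ell$. It states that the four dual bialgebroids
are (anti-)isomorphic and that they carry a Hopf algebroid structure, whose
isomorphism class is independent of $\ell$. The proof in \cite{BSz} rests on the
comparison of several systems of axioms and on a series of lemmas about four
Fourier transformations and an anti-automorphism $\xi$. The isomorphisms and the
axioms of the dual are then verified on explicit formulas.

Later work placed the theorem in wider settings. Hopf algebroids with a two
sided non-degenerate integral are the symmetries of abstract Frobenius
extensions of depth 2, and these come in dual pairs \cite{BSz2}. In
Szlach\'anyi's distributive double algebras \cite{Sz} duality is a symmetry of
the axioms, and the work lies in proving their equivalence with Hopf algebroids
having a Frobenius integral. A criterion of Larson--Sweedler type for the
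existence of an antipode is \cite[Theorem 6.3]{B}. Without any integral,
S.~Chemla, F.~Gavarini and N.~Kowalzig \cite{CGK} showed that the two duals of a
finite left bialgebroid with bijective Galois maps are isomorphic.
P.~Schauenburg \cite{Sch} showed that bijectivity of a Galois map passes to the
dual, and an explicit inverse is given in \cite{Ko}. These last three papers
concern a weaker Hopf structure, which need not come from an antipode.

Our proof regards the functionals as operators on the total ring $A$. The
operators acting on the first leg of a coproduct form a ring $E$, which is the
same for the left and for the right coproduct. Those acting on the second leg
form a ring $F$ commuting with $E$. Three facts then prove the theorem.
\begin{enumerate}
\item Each of the four dual coproducts is, up to the order of its legs, the
unique solution of $f(xy)=f_{[1]}(x)f_{[2]}(y)$. The required isomorphisms are
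therefore identity maps and conjugation by $S$.
\item Evaluation at $\ell$ identifies $E$ and $F$ with $A$, and turns their
coproducts into $A$-bimodule maps. Any two such maps satisfy the mixed
coassociativity laws.
\item The operator $\psi\in E$ with $\psi(\ell)=1$ is a Frobenius map, and $E$ is
closed under transposition for the form $\psi(xy)$. The two antipode axioms are
the two ways of transposing a factor in $\psi(f_{[1]}(x)f_{[2]}(y))$.
\end{enumerate}
The map $\xi$ plays no part in this argument. It appears only at the end, when
we check that the result agrees with the formulas of \cite{BSz}.

Several ingredients are borrowed. The description of the dual of a coring by
colinear endomorphisms is classical, see \cite{BW}. The Leibniz coproduct is
modelled on the bialgebroid $\mathrm{End}\,{}_NM_N$ of a depth 2 extension
\cite{KSz}. Antipodes occur as transposes for a Frobenius form in
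\cite[Section 3]{BSz} and in \cite{Sz}, and the observation that the coproducts
are of Frobenius type is central to \cite{Sz}, which is the closest earlier work.
Our quasi-basis is that of \cite[Theorem 5.5]{BSz}, and goes back to \cite{LS}
for Hopf algebras. Passing between commuting rings through a cyclic and
separating vector is a standard device for von Neumann algebras. What we add is
the use of the pair $E,F$ to deduce the theorem directly from the axioms. The
only result we quote is the construction of dual bialgebroids in \cite{KSz},
which is needed already to state the theorem. Whatever we need about antipodes
and integrals is proved here.

Section \ref{preli} fixes the definitions. In Section \ref{oper} we introduce
$E$ and $F$, using neither antipode nor integral. Section \ref{int} contains the
duality theorem, followed by the explicit formulas and biduality.

\section{Preliminaries on Hopf algebroids and their duals}\label{preli}

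Rings are unital, maps are additive, and summation signs are suppressed.
Composition of maps is written as juxtaposition.

\begin{defi}
A \emph{left bialgebroid} $\A_L=(A,L,s_L,t_L,\gamma_L,\pi_L)$ \cite{T,KSz} is
given by ring maps $s_L:L\to A$ and $t_L:L^{\op}\to A$ with commuting images, and
a coring structure $(\gamma_L,\pi_L)$ on the bimodule
$l\cdot a\cdot l'=s_L(l)t_L(l')a$. Writing $\gamma_L(a)=a\di\ot a\dii$, one
requires the Takeuchi condition $a\di t_L(l)\ot a\dii=a\di\ot a\dii s_L(l)$, that
$\gamma_L$ be unital and multiplicative, and that $\pi_L(1)=1$ and
$\pi_L(x\,s_L\pi_L(y))=\pi_L(xy)=\pi_L(x\,t_L\pi_L(y))$.
\end{defi}

The operation $\cop$ reverses the base ring and the legs of the coproduct. The
operation $\op$ reverses the total ring. Each of them exchanges source and
target. A \emph{right bialgebroid} $\A_R=(A,R,s_R,t_R,\gamma_R,\pi_R)$ is the
opposite of a left one. We write $\gamma_R(a)=a\ui\ot a\uii$, so that its Takeuchi
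condition is $s_R(r)a\ui\ot a\uii=a\ui\ot t_R(r)a\uii$. The two coproducts take
values in the tensor products with the relations
\[
A\ot_LA:\quad t_L(l)x\ot y=x\ot s_L(l)y,\qquad\quad
A\ot_RA:\quad xs_R(r)\ot y=x\ot yt_R(r).
\]

\begin{defi}
A \emph{Hopf algebroid} $\A=(\A_L,\A_R,S)$ consists of a left and a right
bialgebroid on the same ring $A$ and an additive bijection $S:A\to A$ such that
\begin{align}
&B:=s_L(L)=t_R(R), && N:=t_L(L)=s_R(R),\tag{H1}\\
&(\gamma_L\ot\id)\gamma_R=(\id\ot\gamma_R)\gamma_L,
 &&(\gamma_R\ot\id)\gamma_L=(\id\ot\gamma_L)\gamma_R,\tag{H2}\\
&S(t_L(l)at_L(l'))=s_L(l')S(a)s_L(l),
 &&S(t_R(r)at_R(r'))=s_R(r')S(a)s_R(r),\tag{H3}\\
&S(a\di)a\dii=s_R\pi_R(a), && a\ui S(a\uii)=s_L\pi_L(a).\tag{H4}
\end{align}
An \emph{isomorphism} of Hopf algebroids is an isomorphism of their left
bialgebroids, that is, a pair of isomorphisms of the total and base rings
respecting source, target, coproduct and counit.
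\end{defi}

This is the symmetrized form of the definition, in which the duality theorem is
stated in \cite{BSz}. The subrings $B$ and $N$ commute, and both coproducts
satisfy
\begin{equation}\label{base}
\gamma(b)=b\ot1,\qquad\gamma(n)=1\ot n\qquad(b\in B,\ n\in N).
\end{equation}
The counits are left inverses of the source and target maps, so we have ring
isomorphisms $\mu=s_R^{-1}t_L$ and $\nu=t_R^{-1}s_L$ from $L^{\op}$ to $R$. By
(H4), $S(1)=1$. Hence $St_L=s_L$ and $St_R=s_R$, and $S$ exchanges $B$ and $N$.
The symbols $A\ot_BA$ and $A\ot_NA$ denote the ordinary tensor products over
these subrings.

Both $\op$ and $\cop$ act on pairs $(\A_L,\A_R)$ and preserve (H1) and (H2). The
first exchanges the roles of the two bialgebroids, and the second exchanges $B$
and $N$. Their composite preserves all four axioms, with the same $S$.

The four duals of $A$ are listed below. To each functional $\phi$ we attach an
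operator $\hat\phi$ on $A$. The last column names the map
$\phi\mapsto\hat\phi(\ell)$, for a given $\ell\in A$.
\[
\begin{array}{c|l|l|c}
\text{dual}&\text{its elements}&\hat\phi(a)&\\ \hline
\A_*&\phi:A\to L,\quad\phi(t_L(l)a)=\phi(a)l&s_L\phi(a\di)\,a\dii&\ell_L\\
{}_*\A&\phi:A\to L,\quad\phi(s_L(l)a)=l\phi(a)&t_L\phi(a\dii)\,a\di&\Ll\\
\A^*&\phi:A\to R,\quad\phi(as_R(r))=\phi(a)r&a\uii\,t_R\phi(a\ui)&\ell_R\\
{}^*\!\A&\phi:A\to R,\quad\phi(at_R(r))=r\phi(a)&a\ui\,s_R\phi(a\uii)&\Rl
\end{array}
\]

\begin{defi}
An element $\ell\in A$ is a \emph{left integral} if $a\ell=s_L\pi_L(a)\ell$ for
all $a$. It is \emph{non-degenerate} if $\ell_R$ and $\Rl$ are bijective. It is
\emph{two sided} if also $\ell a=\ell s_R\pi_R(a)$ for all $a$.
\end{defi}

We call $\A$ \emph{finite} if the four modules dualized in the table are finitely
generated projective. In that case, by \cite[Section 2.4]{KSz}, $\A_*$ is a right
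bialgebroid $\A_{*R}$ over $L$ with
\[
\phi\cdot\phi'=\phi'\hat\phi,\qquad s_{*R}(l)=\pi_L(-\,s_L(l)),\qquad
t_{*R}(l)=l\,\pi_L(-),\qquad\pi_{*R}(\phi)=\phi(1).
\]
Its coproduct $\gamma_{*R}(\phi)=\phi\ui\ot\phi\uii$ is the unique tensor with
\begin{equation}\label{dualcop}
\phi(xy)=\phi\ui\big(x\,t_L\phi\uii(y)\big)\qquad(x,y\in A).
\end{equation}
In dual bases $x_i,\beta^i$ it is $\phi(-\,x_i)\ot\beta^i$. The other three dual
bialgebroids come from the same construction:
\begin{equation}\label{others}
{}_*\A_R=\big((\A_{L\,\cop})_*\big)_{\cop},\qquad
\A^*_L=\big((\A_R^{\op})_*\big)^{\op},\qquad
{}^*\!\A_L=\big((\A^{\op}_{R\,\cop})_*\big)^{\op}_{\cop}.
\end{equation}
In particular the coproducts of the last two are
\begin{equation}\label{bases}
\begin{aligned}
\gamma^*_L(\phi)&=\phi(x_i\,-)\ot\beta^i
 &&\text{if } a=x_i\,s_R\beta^i(a)\text{ for all }a,\\
{}^*\gamma_L(\phi)&=\beta^i\ot\phi(x_i\,-)
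 &&\text{if } a=x_i\,t_R\beta^i(a)\text{ for all }a.
\end{aligned}
\end{equation}

\section{The duals as rings of operators}\label{oper}

This section uses only (H1) and (H2). Define two rings under composition by
\begin{align*}
E&=\{f\in\mathrm{End}\,{}_NA_N\mid\gamma f=(f\ot\id)\gamma
 \text{ for }\gamma=\gamma_L\text{ and }\gamma=\gamma_R\},\\
F&=\{g\in\mathrm{End}\,{}_BA_B\mid\gamma g=(\id\ot g)\gamma
 \text{ for }\gamma=\gamma_L\text{ and }\gamma=\gamma_R\}.
\end{align*}
The operation $\op$ leaves both rings unchanged, and $\cop$ exchanges them. Put
$\lambda_c(a)=ca$ and $\rho_c(a)=ac$. By (\ref{base}) we have
$\lambda_b,\rho_b\in E$ for $b\in B$, and $\lambda_n,\rho_n\in F$ for $n\in N$.

\begin{lemma}\label{EF}
The map $\phi\mapsto\hat\phi$ is a bijection from each of $\A_*$ and $\A^*$ onto
$E$, and from each of ${}_*\A$ and ${}^*\!\A$ onto $F$. Its inverse is composition
with the relevant counit. The rings $E$ and $F$ commute, and $f(1)\in B$,
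$g(1)\in N$ for $f\in E$, $g\in F$.
\end{lemma}

\begin{proof}
By the symmetries it is enough to consider $\A_*$. For $\phi\in\A_*$ the operator
$\hat\phi$ is an $N$-bimodule map by (\ref{base}), and $\pi_L\hat\phi=\phi$. By
(H2),
\[
\gamma_R\hat\phi(a)=s_L\phi(a\di)\,{a\dii}\ui\ot{a\dii}\uii=\hat\phi(a\ui)\ot a\uii.
\]
Coassociativity gives the same identity for $\gamma_L$, so $\hat\phi\in E$.
Conversely, if $f\in E$, then $\pi_Lf\in\A_*$, and the counit law applied to
$\gamma_Lf(a)=f(a\di)\ot a\dii$ gives $f=\widehat{\pi_Lf}$. Finally
$\hat\phi(1)=s_L\phi(1)$, and
$g\hat\phi(a)=s_L\phi(a\di)\,g(a\dii)=\hat\phi g(a)$ for $g\in F$.
\end{proof}

Let $E\ot_BE$ be the tensor product with the relation
$\rho_bf\ot f'=f\ot\lambda_bf'$.

\begin{prop}\label{leib}
Let $\A$ be finite. For each $f\in E$ there is a unique
$\Delta f=f_{[1]}\ot f_{[2]}\in E\ot_BE$ satisfying the Leibniz rule
\begin{equation}\label{leibniz}
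f(xy)=f_{[1]}(x)\,f_{[2]}(y)\qquad(x,y\in A),
\end{equation}
and $\E=(E,B,\lambda,\rho,\Delta,f\mapsto f(1))$ is a left bialgebroid. The same
formulas make $F$ a left bialgebroid $\F$ over $N$. The maps
$\phi\mapsto\hat\phi$ are isomorphisms
\[
(\A_{*R})^{\op}_{\cop}\to\E_{\cop},\qquad\A^*_L\to\E_{\cop},\qquad
({}_*\A_R)^{\op}_{\cop}\to\F,\qquad{}^*\!\A_L\to\F,
\]
with base maps $s_L$, $t_R$, $t_L$ and $s_R$, respectively.
\end{prop}

\begin{proof}
Transport $(\A_{*R})^{\op}$ to $E$ by Lemma \ref{EF}, and its base to $B$ by
$s_L$. Composing with $\pi_L$ shows that the product becomes composition, the
source $\lambda$, and the target $\rho$. The counit becomes evaluation at $1$.
For $\phi,\phi'\in\A_*$ we have
\begin{align*}
\hat\phi(x)\,\hat\phi'(y)&=s_L\phi\big(x\di\,t_L\phi'(y\di)\big)\,x\dii y\dii,\\
\pi_L\big(\hat\phi(x)\,\hat\phi'(y)\big)
 &=\pi_L\big(\hat\phi(x)\,t_L\phi'(y)\big)=\phi\big(x\,t_L\phi'(y)\big),
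\end{align*}
by the Takeuchi condition and by the $N$-linearity of $\hat\phi$, respectively.
The first line shows that (\ref{dualcop}) implies (\ref{leibniz}), and the second
shows the converse. So $\Delta$ exists, is unique, and
$(\A_{*R})^{\op}\cong\E$. The operation $\cop$ replaces $\E$ by $\F$, while $\op$
replaces $\E$ by $\E_{\cop}$. The remaining claims now follow from
(\ref{others}).
\end{proof}

\section{Integrals and the dual Hopf algebroid}\label{int}

From here on $\A$ is a Hopf algebroid with a non-degenerate left integral $\ell$.
Finiteness is not assumed; it will be proved. By Lemma \ref{EF}, non-degeneracy
means that
\begin{equation}\label{cyclic}
E\to A,\quad f\mapsto f(\ell)\qquad\text{and}\qquad F\to A,\quad g\mapsto g(\ell)
\qquad\text{are bijective.}
\end{equation}
In particular $\ell_L$ and $\Ll$ are bijective too.

\subsection{The antipode}

We need three familiar properties of $S$. All of them follow from the usual
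argument for the uniqueness of a convolution inverse.

\begin{lemma}\label{cancel}
Let $M$ be a left $A$-module and $m\in M$. Suppose that $h:A\to M$ satisfies
$h(at_R(r))=s_R(r)h(a)$ and $a\ui h(a\uii)=s_L\pi_L(a)m$ for all $a$ and $r$. Then
$h(a)=S(a)m$.
\end{lemma}

\begin{proof}
Apply $x\ot y\ot z\mapsto S(x)y\,h(z)$, which is well defined on
$A\ot_LA\ot_RA$, to the first identity of (H2). The left side gives
$s_R\pi_R(a\ui)h(a\uii)=h(a)$. The right side gives
$S(a\di)s_L\pi_L(a\dii)m=S(a)m$.
\end{proof}

\begin{lemma}\label{S}
The map $S$ is a ring anti-automorphism, and
\begin{gather}
S(a)\ell\ui\ot\ell\uii=\ell\ui\ot a\ell\uii,\label{slide}\\
\gamma_LS(a)=S(a\uii)\ot S(a\ui),\qquad\gamma_RS(a)=S(a\dii)\ot S(a\di).
\label{anti}
\end{gather}
Consequently $SFS^{-1}=E$.
\end{lemma}

\begin{proof}
Let $A$ act on $M=A\ot_RA$ by left multiplication on the first leg. Take
$m=\gamma_R(\ell)$ and $h(a)=\ell\ui\ot a\ell\uii$. The first hypothesis of Lemma
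\ref{cancel} is the Takeuchi condition, and the second is
$\gamma_R(a\ell)=\gamma_R(s_L\pi_L(a)\ell)$. This proves (\ref{slide}). It
follows that $S(xy)\ell\ui\ot\ell\uii=S(y)S(x)\ell\ui\ot\ell\uii$. Contracting the
second leg with $\Rl^{-1}(1)$ gives $S(xy)=S(y)S(x)$.

Next let $A$ act on $M=A\ot_LA$ through $\gamma_L$. Take $m=1\ot1$ and
$h(a)=S(a\uii)\ot S(a\ui)$. By (H3) and (\ref{base}), $h$ is well defined and
satisfies the first hypothesis. By (H2) and (H4),
$a\ui\cdot(1\ot S(a\uii))=a\di\ot s_L\pi_L(a\dii)=a\ot1$. Therefore
\[
a\ui\cdot h(a\uii)=a\ui\cdot\big(S(a^{(3)})\ot S(a\uii)\big)
=a\ui S(a\uii)\ot1=s_L\pi_L(a)\cdot m.
\]
This proves the first identity of (\ref{anti}). Its proof did not use $\ell$, so
the composite of $\op$ and $\cop$ gives the second.

Conjugation by $S$ carries the $B$-bimodule maps onto the $N$-bimodule maps. The
rule $x\ot y\mapsto S(y)\ot S(x)$ defines bijections from each of $A\ot_LA$ and
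$A\ot_RA$ to the other. Hence (\ref{anti}) shows that $g\in F$ if and only if
$SgS^{-1}\in E$.
\end{proof}

\subsection{The Frobenius form}

For $f\in E$ let $\check f\in F$ be the operator with $\check f(\ell)=f(\ell)$.
Since $E$ and $F$ commute, $ff'(\ell)=\check f'\check f(\ell)$, so
$f\mapsto\check f$ is a ring isomorphism $E^{\op}\to F$. By Lemma \ref{S},
\[
T(f):=S\check fS^{-1}
\]
defines an anti-automorphism of $E$. This will be the dual antipode.

Let $\psi\in E$ be the operator with $\psi(\ell)=1$, and put
$u\ot v=\ell\ui\ot S(\ell\uii)\in A\ot_NA$. For $g\in F$ we have
\begin{equation}\label{psi}
\psi(g(\ell))=g(\psi(\ell))=g(1).
\end{equation}
Thus $\psi(A)\subseteq N$, and likewise $\check\psi(A)\subseteq B$. Consequently
$\psi=s_R\omega$ and $\check\psi=t_R\omega'$, where
$\omega=\pi_R\psi=\ell_R^{-1}(1)$ and $\omega'=\pi_R\check\psi=\Rl^{-1}(1)$.

\begin{prop}\label{frob}
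We have $T(\psi)=\psi$, and for $a,x,y\in A$ and $f\in E$,
\begin{gather}
au\ot v=u\ot va,\qquad\psi(au)\,v=a=u\,\psi(va),\label{qb}\\
\psi\big(T(f)(x)\,y\big)=\psi\big(x\,f(y)\big).\label{transp}
\end{gather}
The form $\psi(xy)$ is non-degenerate in both arguments, and $\A$ is finite.
\end{prop}

\begin{proof}
Applying $\id\ot S$ to (\ref{slide}) gives $au\ot v=u\ot va$. Applying
$(\id\ot S)\gamma_R$ to $f(\ell)=\check f(\ell)$ gives
\begin{equation}\label{move}
f(u)\ot v=u\ot T(f)(v).
\end{equation}
Put $\psi'=T(\psi)$, which takes values in $S(B)=N$. By (\ref{move}),
\[
u\,\psi'(v)=\psi(u)\,v=S\big(\ell\uii t_R\omega(\ell\ui)\big)=S(\psi(\ell))=1.
\]
Since $u\ot v$ commutes with $a$, we get $u\psi'(va)=a=\psi(au)v$. Then
\[
\psi(a)=\psi\big(u\,\psi'(va)\big)=\psi(u)\,\psi'(va)
=\psi'\big(\psi(u)\,va\big)=\psi'(a).
\]
So $T(\psi)=\psi$ and (\ref{qb}) holds. To obtain (\ref{transp}), apply
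$p\ot q\mapsto\psi(xp)\psi(qy)$ to (\ref{move}), and use (\ref{qb}) and the
$N$-linearity of $f$ and $T(f)$. By (\ref{qb}) the form is non-degenerate and $A$
is finitely generated projective over $N$ on both sides. Applying $S$, the same
holds over $B$.
\end{proof}

Proposition \ref{leib} is now available. Applying $S^{-1}$ shows that (\ref{qb})
also holds for $\check\psi=S^{-1}\psi S$ and
$u'\ot v':=S^{-1}(v)\ot S^{-1}(u)\in A\ot_BA$. Evaluation at $\ell$ identifies the
bimodules underlying $\E$ and $\F$ with ${}_BA_B$ and ${}_NA_N$.

\begin{lemma}\label{fourier}
Under evaluation at $\ell$ the coproducts of $\E$ and $\F$ become the
$A$-bimodule maps
\[
\delta_B(a)=u'\ot v'a\in A\ot_BA,\qquad\delta_N(a)=u\ot va\in A\ot_NA.
\]
\end{lemma}

\begin{proof}
Contracting one leg of (\ref{slide}) gives
\begin{equation}\label{lin}
\ell_R\big(\phi(a\,-)\big)=S^{-1}(a)\,\ell_R(\phi),\qquad
\Rl\big(\phi(a\,-)\big)=S(a)\,\Rl(\phi),
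\end{equation}
for $\phi$ in $\A^*$ and ${}^*\!\A$, respectively. By (\ref{bases}) and
(\ref{qb}),
\[
\gamma^*_L(\phi)=\phi(u\,-)\ot\omega(v\,-),\qquad
{}^*\gamma_L(\phi)=\omega'(v'\,-)\ot\phi(u'\,-).
\]
By (\ref{lin}) these tensors are sent to $v'\,\ell_R(\phi)\ot u'$ and
$u\ot v\,\Rl(\phi)$. This is the claim, because $\A_L^*\cong\E_{\cop}$ and
${}^*\!\A_L\cong\F$.
\end{proof}

\subsection{Duality}

We identify the ring $\A_*$ with $E^{\op}$, so that $f\cdot f'=f'f$. Then
$\A_{*R}$ has coproduct $\Delta$, source $l\mapsto\rho_{s_L(l)}$ and target
$l\mapsto\lambda_{s_L(l)}$. Define the left bialgebroid
\[
\A^\ell_{*L}=(\A_*,R,s_{*L},t_{*L},\gamma_{*L},\pi_{*L})
\]
by pulling back $\F$ along the ring isomorphisms $\A_*\to F$, $f\mapsto\check f$,
and $s_R:R\to N$.

\begin{theorem}[B\"ohm--Szlach\'anyi]\label{main}
Let $\ell$ be a non-degenerate left integral in a Hopf algebroid $\A$.
\begin{enumerate}
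\item[i)] The left bialgebroids $\A^*_L$, ${}^*\!\A_L$, $(\A_{*R})^{\op}_{\cop}$
and $({}_*\A_R)^{\op}_{\cop}$ are isomorphic.
\item[ii)] The triple $\A_*^\ell=(\A^\ell_{*L},\A_{*R},T)$ is a Hopf algebroid. Its
isomorphism class does not depend on $\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
i) Conjugation by the anti-automorphism $S$ sends $\lambda_n$ to $\rho_{S(n)}$ and
$\rho_n$ to $\lambda_{S(n)}$, reverses the two factors in the Leibniz rule, and
satisfies $SgS^{-1}(1)=S(g(1))$. As the Leibniz rule determines the coproduct,
conjugation is an isomorphism $\F\to\E_{\cop}$ with base map $S|_N$. Now apply
Proposition \ref{leib}.

ii) By construction and by i), $T:\A^\ell_{*L}\to\E_{\cop}$ is an isomorphism of
left bialgebroids, with base map $Ss_R$. Since $\E_{\cop}$ does not involve $\ell$,
it remains to check the four axioms.

\emph{Axioms} (H1) \emph{and} (H3). By (\ref{transp}), $T(\lambda_b)=\rho_b$. Hence
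\begin{equation}\label{st}
s_{*L}(r)=T^{-1}(\rho_b)=\lambda_b,\qquad t_{*L}(r)=T^{-1}(\lambda_b),
\qquad\text{where } b=Ss_R(r).
\end{equation}
Thus $Tt_{*R}=s_{*R}$ and $Tt_{*L}=s_{*L}$, which gives (H3) because $T$ is
anti-multiplicative. Also $s_{*L}(R)=\lambda_B=t_{*R}(L)$. The identities
\[
\psi\big(T(f)(xy)\,z\big)=\psi\big(xy\,f(z)\big),\qquad
\psi\big(T(f)(x)\,yz\big)=\psi\big(x\,f(yz)\big)
\]
show that $T(f)$ is right $A$-linear if and only if $f$ is left $A$-linear. The
operators in $E$ map $1$ into $B$, so this says that $T(f)\in\lambda_B$ if and
only if $f\in\rho_B$. Therefore $t_{*L}(R)=\rho_B=s_{*R}(L)$.

\emph{Axiom} (H2). Since $\check f(\ell)=f(\ell)$, evaluation at $\ell$ turns
$\gamma_{*L}$ into $\delta_N$ and $\gamma_{*R}$ into $\delta_B$. These are
$A$-bimodule maps, so
\[
(\delta_N\ot\id)\delta_B(a)=u\ot vau'\ot v'=(\id\ot\delta_B)\delta_N(a),
\]
and the same holds with $B$ and $N$ exchanged.

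\emph{Axiom} (H4). Let $f=T(h)$. Since $T$ is an isomorphism onto $\E_{\cop}$, we
have $\gamma_{*L}(h)=T^{-1}(f_{[2]})\ot T^{-1}(f_{[1]})$ and
$s_{*L}\pi_{*L}(f)=T^{-1}(\rho_{T(f)(1)})=\lambda_{T(f)(1)}$. In terms of
composition, the two identities to be proved are therefore
\[
T^{-1}(f_{[1]})\,f_{[2]}=\rho_{h(1)},\qquad
T(f_{[2]})\,f_{[1]}=\lambda_{T(f)(1)}.
\]
By (\ref{transp}) and the Leibniz rule,
\begin{align*}
\psi\big(x\;T^{-1}(f_{[1]})f_{[2]}(y)\big)
 &=\psi\big(f_{[1]}(x)f_{[2]}(y)\big)=\psi\big(f(xy)\big)=\psi\big(xy\,h(1)\big),\\
\psi\big(T(f_{[2]})f_{[1]}(x)\;y\big)
 &=\psi\big(f_{[1]}(x)f_{[2]}(y)\big)=\psi\big(f(xy)\big)=\psi\big(T(f)(1)\,xy\big).
\end{align*}
The form is non-degenerate, so both identities follow.
\end{proof}

\subsection{Explicit formulas and biduality}

Theorems 5.16 and 5.17 of \cite{BSz} specify all their maps by formulas. We now
show that these are the maps constructed above.

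\begin{prop}\label{formulas}
The map $\xi(a)=S\big(a\uii t_R\omega(\ell a\ui)\big)$ is an anti-automorphism of
$A$, and $\kappa(r)=\omega(\ell t_R(r))$ is an automorphism of $R$. The
isomorphisms of Theorem \ref{main} form the commutative square
\[
\begin{CD}
(\A_{*R})^{\op}_{\cop}@>{(\Ll^{-1}\xi^{-1}\ell_L,\ \id)}>>({}_*\A_R)^{\op}_{\cop}\\
@V{(\ell_R^{-1}\ell_L,\ \nu)}VV @VV{(\Rl^{-1}\,\Ll,\ \mu)}V\\
\A^*_L@>>{(\Rl^{-1}\xi^{-1}\ell_R,\ \mu\nu^{-1})}>{}^*\!\A_L .
\end{CD}
\]
The antipode of $\A^\ell_*$ is $T=\ell_L^{-1}\xi\ell_L$, and
\begin{align*}
s_{*L}(r)&=\mu^{-1}(r)\,\pi_L(-),& t_{*L}(r)&=\pi_L\big(-\,t_R\kappa^{-1}(r)\big),\\
\gamma_{*L}(\phi)&=\phi\big(-\,\xi^{-2}(\ell\dii)\big)\ot\ell_L^{-1}(\ell\di),&
\pi_{*L}(\phi)&=\omega(\ell_L(\phi)).
\end{align*}
\end{prop}

\begin{proof}
We have $\xi=Se$, where $e\in E$ is the operator of $\omega(\ell\,-)$. By
(\ref{lin}), $e(\ell)=S^{-1}(\ell)$. Since $e$ commutes with $F$,
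\[
\xi(g(\ell))=SgS^{-1}(\ell)\qquad(g\in F).
\]
So $\xi$ is conjugation $F\to E$, read through the bijections (\ref{cyclic}). In
particular $\xi$ is bijective and $T=\ell_L^{-1}\xi\ell_L$. On operators, the
vertical arrows of the square are the identities of $E$ and $F$, and the
horizontal arrows are $f\mapsto S^{-1}fS$. By Proposition \ref{leib} the base maps
are $t_R^{-1}s_L=\nu$, $s_R^{-1}t_L=\mu$, $t_L^{-1}S^{-1}s_L=\id$ and
$s_R^{-1}S^{-1}t_R=\mu\nu^{-1}$.

The formula for $s_{*L}$ is (\ref{st}), as $Ss_R=s_L\mu^{-1}$, and that for
$\pi_{*L}$ is (\ref{psi}). Since $t_{*L}(R)=\rho_B$, there is an automorphism
$r\mapsto r'$ of $R$ with $t_{*L}(r)=\rho_{t_R(r')}$. Evaluating at $\ell$ gives
$\ell s_R(r)=\ell t_R(r')$. Applying $\omega$ and using $\omega(\ell)=1$, we get
$r=\kappa(r')$. This proves the claims on $\kappa$ and $t_{*L}$.

Lemma \ref{fourier} applied to $\id\in F$ gives $\ell u\ot v=\ell\ot\ell$. Hence
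\[
\delta_B(e(\ell))=S^{-1}(v)\ot S^{-1}(\ell u)=e(\ell)\ot e(\ell),
\]
that is, $\Delta e=e\ot e$. By the Leibniz rule $e$ is multiplicative, so $\xi$ is
an anti-automorphism. As $e$ is $N$-linear, $\xi t_L=s_L$. Therefore
$x\ot y\mapsto y\ot\xi(x)$ is a bijection $A\ot_NA\to A\ot_LA$. It sends $u\ot v$
to $\gamma_L(\ell)$, because (\ref{anti}) gives
\[
\gamma_L(\ell)=\gamma_LSe(\ell)=S(\ell\uii)\ot Se(\ell\ui)=v\ot\xi(u).
\]
It thus turns $u\ot va=au\ot v$ into
$\ell\di a\ot\ell\dii=\ell\di\ot\ell\dii\xi(a)$, whence
\begin{equation}\label{xilin}
\ell_L\big(\phi(-\,a)\big)=\ell_L(\phi)\,\xi(a).
\end{equation}
So $\ell_L\ot\ell_L$ sends the stated expression for $\gamma_{*L}(\phi)$ to
\[
\ell_L(\phi)\,\xi^{-1}(\ell\dii)\ot\ell\di=\ell_L(\phi)\,u\ot v
=\delta_N(\ell_L(\phi)),
\]
as required by Lemma \ref{fourier}.
\end{proof}

The two complements to the duality theorem, \cite[Propositions 5.19 and
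5.21]{BSz}, follow quickly. For the second we use the reflexivity statement of
\cite[Section 2.4]{KSz}: evaluation is an isomorphism of left bialgebroids from
$\A_L$ onto the dual ${}^*(\A_{*R})_L$.

\begin{cor}
The element $\phi_0=\ell_L^{-1}(1)$ is a two sided non-degenerate integral in
$\A^\ell_*$, fixed by the antipode. The dual of $\A^\ell_*$ with respect to
$\phi_0$ is isomorphic to $\A$, by an isomorphism carrying its antipode to $\xi$.
\end{cor}

\begin{proof}
The operator of $\phi_0$ is $\psi=T(\psi)$. Since $\psi(A)\subseteq N$ and
$\check\psi(A)\subseteq B$, we have $f\psi=\rho_{f(1)}\psi$ for $f\in E$ and
$g\check\psi=\lambda_{g(1)}\check\psi$ for $g\in F$. These are the right and the
left integral conditions. Under evaluation at $\ell$, the tensor
$\gamma_{*R}(\phi_0)$ becomes $u'\ot v'$. The two maps required to be bijective are
then $\chi\mapsto\chi(u')v'$ and $\chi\mapsto u'\chi(v')$, defined on the right and
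on the left $B$-linear maps $\chi:A\to B$, respectively. By (\ref{qb}) for
$\check\psi$, their inverses are $a\mapsto\check\psi(a\,-)$ and
$a\mapsto\check\psi(-\,a)$.

By construction, $\Rl^{-1}\ell_L$ identifies $\A^\ell_{*L}$ with ${}^*\!\A_L$, and
$T$ with $\Rl^{-1}\xi\,\Rl$. If $S(\ell)=\ell$, then $e=\id$ and $\xi=S$. Apply
these two remarks to $(\A^\ell_*,\phi_0)$. The second dual is identified with
${}^*(\A_{*R})_L\cong\A_L$, and by (\ref{dualcop}) the role of $\Rl$ is played by
$J(a)=\phi_0(-\,a)$. By (\ref{xilin}), $\ell_LJ=\xi$. Hence the antipode of the
second dual is $J^{-1}TJ=\xi$.
\end{proof}

\end{document}
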